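\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}

\title{Uniform existence of $n$-ejection-collision orbits in the RTBP.\\ Sharp bifurcation thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
We consider the planar circular restricted three-body problem with mass parameter $\mu\in(0,1)$ and Jacobi constant $C=3\mu+K(1-\mu)^{2/3}$. An $n$-ejection-collision ($n$-EC) orbit is an orbit of the regularized flow that leaves a primary and returns to it after $n$ maxima of the distance. M-Seara, Oll\'e, Rodr\'iguez and Soler proved that four such orbits exist if $K\ge\hat Ln^{2/3}$, with $\hat L$ large. We prove that four exist as soon as $K\ge K_0$, where $K_0$ depends neither on $n$ nor on $\mu$. We then show that their number is exactly four down to $K=(2n)^{2/3}+\frac7{6\pi}(1-\mu)^{1/3}+O(n^{-1/3})$, and no further, and that the following bifurcations occur near $K=(2n/p)^{2/3}$. These laws had been observed numerically in Hill's problem, which our results include. Finally, if orbits with intermediate collisions are discarded, no bound independent of $n$ is possible, and the optimal one is asymptotic to $(2n)^{2/3}$.

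\section{Introduction}

This paper deals with the orbits of the planar circular restricted three-body problem (RTBP) that begin and end at the same primary. The primaries $P_1$ and $P_2$ have masses $1-\mu$ and $\mu$. Since any $\mu\in(0,1)$ is allowed, it suffices to consider $P_1$. An $n$-EC orbit leaves $P_1$ and is back at $P_1$ after $n$ relative maxima of the distance (Definition \ref{def}). We write the Jacobi constant as
\begin{equation}\label{CK}
C=3\mu+K(1-\mu)^{2/3}.
\end{equation}

Our main result is Theorem \ref{T1}. It gives an absolute constant $K_0$ such that every level $K\ge K_0$ carries four $n$-EC orbits for every $n\ge1$ and every $\mu$. Two of them are symmetric with respect to the $x$ axis, and the other two are mirror images of each other.

This improves the main theorem of M-Seara, Oll\'e, Rodr\'iguez and Soler \cite{SORS}, which is to our knowledge the best previous result for general $n$. There the same four orbits are obtained under the hypothesis $K\ge\hat Ln^{2/3}$, with $\hat L$ large and unspecified. On a given level, that hypothesis covers only finitely many $n$.

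From \cite{SORS} we take the scaling \eqref{CK} and the idea of detecting $n$-EC orbits as zeros of the angular momentum at the $n$-th minimum of the distance. An expansion of that function cannot be controlled for all $n$, so we replace it by a variational argument. The $n$-EC orbits are the critical points of the action of a twist map, with both ends free. A cyclic permutation of the increments of a configuration changes only one term of the action. This gives a comparison of actions whose error does not grow with $n$.

The second part of the paper determines when the number of orbits is exactly four. For Hill's problem, the computations of \cite{SORS} for $n\le100$ suggest that bifurcations occur near $K=(2n/p)^{2/3}$, $p=1,2,\dots$ Theorem \ref{T2} proves this for large $n$ and every $\mu$, and gives the next term. In particular the optimal asymptotic value of $\hat L$ is $2^{2/3}$.

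An orbit detected by the angular momentum may pass through $P_1$ before its last collision. Theorem \ref{T3} deals with the orbits that do not. Four of these exist for $K\ge(2n)^{2/3}+O(n^{1/3})$, and again $2^{2/3}$ cannot be lowered.

Let us recall other related work. The case $n=1$ goes back to Llibre \cite{Ll}, Lacomba and Llibre \cite{LL}, and Chenciner and Llibre \cite{CL}. General $n$ with small $\mu$ is treated in \cite{ORS}. For all $C$ above the value $C_{L_1}$ of the first Lagrange point, Floer theory gives either a periodic collision orbit or infinitely many EC orbits \cite{FZ}. Symmetric versions, and extensions slightly beyond $C_{L_1}$, are in \cite{Ru,KR,BF}. These results neither control the number of maxima nor guarantee non-symmetric orbits. EC orbits in other regimes are constructed in \cite{CKM,AM,GLS}.

Several of our tools are classical. The description of the motion near a primary by a twist map is due to Conley \cite{Co}, and its invariant curves near collision were studied in \cite{CL}. Once orbits are confined by such curves, the two symmetric $n$-EC orbits are easy to find; the difficulty in Theorem \ref{T1} is the non-symmetric pair. The discrete action and inequality \eqref{lattice} come from Aubry--Mather theory \cite{Ba}. Analytic continuation was used to exclude additional collisions by Kang and Ruck \cite{KR}.

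Section \ref{S2} introduces the equations and Section \ref{S3} states the theorems. Section \ref{S4} describes the return map. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S5}, \ref{S6} and \ref{S7}, and Section \ref{S8} treats Hill's problem. Three auxiliary lemmas are proved in the Appendix. No numerical computation is used.

\section{The RTBP, the Hill problem and their regularization}\label{S2}

In rotating coordinates, with $P_1=(\mu,0)$ and $P_2=(\mu-1,0)$, the equations are
\[
\ddot x-2\dot y=\Omega_x,\qquad \ddot y+2\dot x=\Omega_y,\qquad
\Omega=\tfrac12\big[(1-\mu)r_1^2+\mu r_2^2\big]+\frac{1-\mu}{r_1}+\frac{\mu}{r_2},
\]
where $r_i$ is the distance to $P_i$, and $C=2\Omega-\dot x^2-\dot y^2$. With $K$ as in \eqref{CK}, put
\[
\epsilon=K^{-3/2},\qquad \eta=\frac{(1-\mu)^{1/3}}{K},\qquad \omega=2\pi\epsilon,\qquad \Lambda=\frac{15}4\mu\epsilon .
\]
Note that $\eta^2\le\epsilon$ for $K\ge1$. Set $x-\mu+iy=\eta q$ and take $t/\epsilon$ as time. Since $r_2^2=r_1^2+2(x-\mu)+1$, the level \eqref{CK} becomes the level $H=-\frac12$ of
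\[
H=\frac{|\mathsf p|^2}2-\frac1{|q|}-\epsilon G-\mu\epsilon^2V(q),\qquad G=\operatorname{Im}(\bar q\,\mathsf p),
\]
\[
V(q)=\frac1{\eta^2}\Big(\frac1{|1+\eta q|}-1+\eta\operatorname{Re}q\Big)=\sum_{l\ge2}(-\eta)^{l-2}|q|^l\,\mathsf L_l(\cos\arg q),
\]
where $\mathsf L_l$ are the Legendre polynomials. For $\mu=1$ we have $\eta=0$, and this is Hill's problem on the level $K$ of its first integral. From now on $\mu\in(0,1]$.

The Levi-Civita change $q=z^2$, $\mathsf p=\zeta/(2\bar z)$ gives the zero level of the regular Hamiltonian
\[
|q|\big(H+\tfrac12\big)=\tfrac18|\zeta|^2+\tfrac12|z|^2-1-\epsilon|q|G-\mu\epsilon^2|q|V(q),
\]
where $(z,\zeta)$ and $(-z,-\zeta)$ are identified. We use Lissajous variables $(u,J,\varphi,G)$, $|G|<J$ (see \cite{De}). With $E=\sqrt{J^2-G^2}$, $\alpha=\sqrt{J+E}$ and $\beta=G/\alpha$, they are given by
\[
z=e^{-i\varphi/2}\big(\alpha\sin\tfrac u2-i\beta\cos\tfrac u2\big),\qquad
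\zeta=2e^{-i\varphi/2}\big(\alpha\cos\tfrac u2+i\beta\sin\tfrac u2\big),
\]
where $u,\varphi\in\T=\R/2\pi\Z$. Substitution gives
\[
\tfrac12\operatorname{Re}(\bar\zeta\,dz-\bar z\,d\zeta)=J\,du-G\,d\varphi,\qquad
\tfrac18|\zeta|^2+\tfrac12|z|^2=J,\qquad \tfrac12\bar z\zeta=E\sin u+iG,
\]
\begin{equation}\label{q}
q=e^{-i\varphi}(E-J\cos u-iG\sin u),\qquad |q|=J-E\cos u .
\end{equation}
For $K$ large and $|G|\le\frac35$ the following properties hold.
\begin{enumerate}
\item The energy relation
\begin{equation}\label{J}
J=1+\epsilon|q|G+\mu\epsilon^2|q|V(q)
\end{equation}
has an analytic solution $J(\varphi,G,u)$ close to $1$. The angle $u$ increases along orbits, and $d\varphi/du=J_G$, $dG/du=-J_\varphi$. We call $\cP(\varphi,G)$ the map from $u=0$ to $u=2\pi$, defined for $|G|\le\frac12$. It is exact symplectic.
\item The derivative of $|q|$ in regularized time is $\frac12\operatorname{Re}(\bar z\zeta)=E\sin u$. So the minima of the distance to $P_1$ occur exactly at $u=0$, and the maxima exactly at $u=\pi$.
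\item Collisions occur exactly on the circle $\Gamma=\{G=0\}$ of the section $u=0$.
\item Reflection in the $x$ axis, with time reversed, acts on the section by $(\varphi,G)\mapsto(-\varphi,G)$ and conjugates $\cP$ to $\cP^{-1}$. If $\eta=0$, then $\cP$ also commutes with $\varphi\mapsto\varphi+\pi$.
\end{enumerate}

\section{$n$-EC orbits and main theorems}\label{S3}

\begin{definition}\label{def}
An \emph{$n$-EC orbit} is an orbit segment of the regularized flow that starts and ends at $P_1$ and contains exactly $n$ relative maxima of the distance to $P_1$. It is \emph{strict} if it does not meet $P_1$ in between. The number of $n$-EC orbits is denoted by $N_n=N_n(\mu,K)$.
\end{definition}

We shall see in Lemma \ref{Lh} that, for $K$ large, all the iterates $(\varphi_k,G_k)=\cP^k(\varphi_0,0)$ are defined. By properties 2 and 3, the $n$-EC orbits then correspond to the zeros on $\T$ of the analytic function
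\[
M_n(\varphi_0)=G_n .
\]
These zeros are also what is counted in \cite{SORS}.

\begin{theorem}\label{T1}
There is a constant $K_0$ such that, for all $\mu\in(0,1]$, all $K\ge K_0$ and all $n\ge1$, there are at least four $n$-EC orbits, namely:
\begin{itemize}
\item two orbits, each symmetric with respect to the $x$ axis;
\item two non-symmetric orbits, exchanged by the reflection in the $x$ axis.
\end{itemize}
\end{theorem}

To describe the bifurcations, let $K_{n,p}=(2n/p)^{2/3}$ for integers $p\ge1$, and let
\[
b_p=\frac{7(1-\mu)^{1/3}}{6\pi p}\quad(p\text{ odd}),\qquad b_p=0\quad(p\text{ even}).
\]
Let $\hat K(\mu,n)$ be the least number not below $K_0$ such that $N_n=4$ for all $K>\hat K(\mu,n)$.

\begin{theorem}\label{T2}
For every $\ell>0$ there is a constant $A$ such that the following holds for all $\mu\in(0,1]$ and $n\ge A$.
\begin{itemize}
\item[(a)] If $K\ge\ell n^{2/3}$ and $|K-K_{n,p}|\ge b_p+An^{-1/3}$ for every $p$, then $N_n=4$.
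\item[(b)] If $K\ge\ell n^{2/3}$ and $|K-K_{n,p}|\le b_p-An^{-1/3}$ for some $p$, then $N_n=6$.
\item[(c)] If $K_{n,p}\ge\ell n^{2/3}$, then $N_n>4$ for some $K$ with $|K-K_{n,p}|\le An^{-1/3}$.
\end{itemize}
Moreover, uniformly in $\mu\in(0,1]$ and $n\ge1$,
\begin{equation}\label{Khat}
\hat K(\mu,n)=(2n)^{2/3}+\frac7{6\pi}(1-\mu)^{1/3}+O(n^{-1/3}).
\end{equation}
\end{theorem}

\begin{theorem}\label{T3}
Let $\mu\in(0,1]$.
\begin{itemize}
\item[(a)] There is an absolute constant $A$ such that, for all $n\ge1$ and $K\ge(2n)^{2/3}+An^{1/3}$, there are exactly four $n$-EC orbits, and all four are strict.
\item[(b)] For every $L<2^{2/3}$ and every $n$ large enough, there is a $K>Ln^{2/3}$ for which at most three $n$-EC orbits are strict.
\item[(c)] For every $n$ and all but finitely many $K\ge K_0$, there are two strict $n$-EC orbits symmetric with respect to the $x$ axis.
\end{itemize}
\end{theorem}

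{\bf Remark.} By (b), Theorem \ref{T1} becomes false if the four orbits are required to be strict. Two questions are left open. We do not compute $K_0$, and we do not know whether Theorem \ref{T1} holds for all $C>C_{L_1}$. We extend (c) to the other two orbits only for $\mu=1$.

\section{The return map}\label{S4}

The symbols $O(\cdot)$ and $o(\cdot)$ refer to $K\to\infty$. Unless otherwise stated they are uniform in $\mu$, in $n$ and in all the variables. The constant $K_0$ will be increased finitely many times. Define
\[
F_*(\varphi)=\sin2\varphi-\tfrac7{16}\eta\,(\sin\varphi+5\sin3\varphi),
\]
\begin{equation}\label{m}
m_\Delta(\psi)=\int_{\psi-\Delta/2}^{\psi+\Delta/2}F_*=\sin\Delta\sin2\psi-\tfrac78\eta\Big(\sin\tfrac\Delta2\sin\psi+\tfrac53\sin\tfrac{3\Delta}2\sin3\psi\Big),
\end{equation}
and $d(\Delta)=|\sin\Delta|+|\eta\sin\frac\Delta2|$. Both $m_\Delta$ and $m_\Delta'$ are $O(d(\Delta))$.

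The next three lemmas are proved in the Appendix. In the first two, $\eta$ is treated as an independent parameter. The functions are analytic, and the estimates hold, on a fixed complex neighbourhood of the real annulus and of $\eta=0$. They may therefore be differentiated.

\begin{lemma}\label{LP}
The map $\cP:(\varphi,G)\mapsto(\varphi',G')$ satisfies
\[
\varphi'=\varphi+\omega(1-2\epsilon G)^{-3/2}+\mu\epsilon\omega\,(R_G+O(\epsilon)),\qquad
G'=G-\mu\epsilon\omega\,(R_\varphi+O(\epsilon)),
\]
where $R(\varphi,G;\eta)$ is even in $G$ and
\[
R=\tfrac14+\tfrac38(1-G^2)(1+5\cos2\varphi)+O(\eta),\qquad -R_\varphi(\varphi,0)=\tfrac{15}4F_*(\varphi)+O(\eta^2).
\]
\end{lemma}

The coefficients of $F_*$ agree with the first two terms of the expansion in \cite{SORS}. For $\mu>\frac23$ the derivative $\partial\varphi'/\partial G$ changes sign. A change of variables that fixes $\Gamma$ repairs this.

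\begin{lemma}\label{Ltw}
Let $(\theta,I)$ be the image of $(\varphi,G)$ under the time-one map of the Hamiltonian $\frac14\Lambda G^2\sin2\varphi$. This change is the identity on $\Gamma$ and commutes with the symmetries in property 4. For $|I|\le\frac25$ the map $\cP$ becomes
\[
\theta'=\theta+\omega+\tau\big(I+O(\epsilon+|\eta|)\big),\qquad I'=I+\Lambda\omega f(\theta,I;\eta),\qquad \tau=(3-\tfrac34\mu)\epsilon\omega,
\]
where $f=\sin2\theta+O(\epsilon+|\eta|)$ and $\partial_\eta f=-\frac7{16}(\sin\theta+5\sin3\theta)+O(\epsilon+|\eta|+|I|)$.
\end{lemma}

Angles along an orbit are lifted to $\R$ according to these formulas.

\begin{lemma}\label{Lh}
For $K\ge K_0$ there are a smooth function $h:\R^2\to\R$ and a number $\rho=o(1)$ with the following properties.
\begin{itemize}
\item[(a)] $h(\theta+2\pi,\theta'+2\pi)=h(\theta,\theta')=h(-\theta',-\theta)$, $\ \partial_1\partial_2h\le-1/(2\tau)$, and $h\to\infty$ as $|\theta'-\theta|\to\infty$. Hence $I=-\partial_1h$, $I'=\partial_2h$ define an area-preserving diffeomorphism $T$ of $\T\times\R$.
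\item[(b)] An orbit of $T$ along which $I$ vanishes or changes sign is an orbit of $\cP$. It satisfies $|I_k|\le\rho$ and $|\theta_{k+1}-\theta_k-\omega|\le\tau\rho$ for all $k\in\Z$.
\item[(c)] If $|\theta'-\theta-\omega|\le\tau\rho$, then for every $\Delta\in\R$
\[
h(\theta+\Delta,\theta'+\Delta)-h(\theta,\theta')=\Lambda\omega\big[m_\Delta(\theta+\tfrac\Delta2)+o(d(\Delta))\big].
\]
\end{itemize}
\end{lemma}

\section{Proof of Theorem \ref{T1}}\label{S5}

\subsection*{The action}

Fix $n\ge1$. For a \emph{chain} $a=(a_0,\dots,a_n)\in\R^{n+1}$ put
\[
W(a)=\frac1\Lambda\sum_{k=0}^{n-1}h(a_k,a_{k+1}),\qquad \psi(a)=\frac{a_0+a_n}2,\qquad \Delta(a)=a_n-a_0 .
\]
The equations $\partial_kW=0$, $0<k<n$, say that $a$ is the sequence of angles of an orbit segment of $T$. In that case $\Lambda\partial_0W=-I_0$ and $\Lambda\partial_nW=I_n$. By Lemma \ref{Lh}(b), the critical points of $W$, up to translation by $2\pi$, are exactly the $n$-EC orbits.

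The mirror image of $a$ is $(-a_n,\dots,-a_0)$, and it has the same action. An $n$-EC orbit is symmetric if and only if it starts at the same point of $\Gamma$ as its mirror image, that is, if and only if $\psi\in\pi\Z$. Since $\partial_1\partial_2h<0$, the componentwise minimum and maximum of two chains satisfy
\begin{equation}\label{lattice}
W(a\wedge b)+W(a\vee b)\le W(a)+W(b).
\end{equation}

Call a chain \emph{admissible} if $|a_{k+1}-a_k-\omega|\le\tau\rho$ for all $k$. If $a$ and $b$ are admissible, so is $a\wedge b$, because each of its increments lies between the corresponding increments of $a$ and $b$. Consider the following primitive of $m_\Delta$:
\[
\Phi_\Delta(\psi)=-\tfrac12\sin\Delta\cos2\psi+\tfrac78\eta\Big(\sin\tfrac\Delta2\cos\psi+\tfrac59\sin\tfrac{3\Delta}2\cos3\psi\Big).
\]
The uniformity in $n$ comes from the next lemma.

\begin{lemma}\label{Lmove}
Let $a$ be admissible, $\Delta=\Delta(a)$ and $\psi^*\in\R$. There is an admissible chain $a^*$ with $\Delta(a^*)=\Delta$, $|\psi(a^*)-\psi^*|\le2\omega$ and
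\[
W(a^*)-W(a)=\Phi_\Delta(\psi^*)-\Phi_\Delta(\psi(a))+o(d(\Delta)).
\]
\end{lemma}

We say that $a^*$ is obtained by \emph{moving $a$ to $\psi^*$}.

\begin{proof}
Let $Sa=(a_1,\dots,a_n,a_1+\Delta)$. Its increments are a cyclic permutation of those of $a$. So $Sa$ is admissible, $\Delta(Sa)=\Delta$, and $\psi(Sa)-\psi(a)=a_1-a_0=\omega(1+o(1))$. By Lemma \ref{Lh}(c) and the bounds on $m_\Delta$ and $m_\Delta'$,
\[
W(Sa)-W(a)=\frac{h(a_0+\Delta,a_1+\Delta)-h(a_0,a_1)}\Lambda
=\Phi_\Delta(\psi(Sa))-\Phi_\Delta(\psi(a))+\omega\,o(d(\Delta)).
\]
After $O(1/\omega)$ applications of $S$, the value of $\psi$ is within $2\omega$ of $\psi^*$ modulo $2\pi$. Add the corresponding identities and translate the last chain by a multiple of $2\pi$.
\end{proof}

\subsection*{Two local minima}

\begin{proposition}\label{Pmin}
For $K\ge K_0$, either $W$ has a local minimizer with $\psi\notin\pi\Z$, or it has one with $\psi=0$ and one with $\psi=\pi$.
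\end{proposition}

\begin{proof}
Let $w(\psi)=\min\{W(a):\psi(a)=\psi\}$. By Lemma \ref{Lh}(a) the minimum is attained, and $w$ is continuous, even and $2\pi$-periodic. A chain that realizes $w(\psi)$ is an orbit segment with $\partial_0W=\partial_nW$, that is, $I_0=-I_n$. It is therefore admissible, by Lemma \ref{Lh}(b). If $\psi$ is a local minimum of $w$, this chain is a local minimizer of $W$.

We are done if $w$ has a local minimum in $(0,\pi)$. Otherwise $w$ increases strictly up to some point of $[0,\pi]$ and then decreases strictly. If that point is interior, $0$ and $\pi$ are local minima and we are done again. It remains to show that $w$ cannot be strictly monotone on $[0,\pi]$.

Suppose it is. Translating all chains by $\pi$ exchanges the increasing and decreasing cases, and replaces $\eta$ by $-\eta$ in $\Phi_\Delta$. We shall not use the sign of $\eta$, so we may assume that $w$ is increasing. Let $a$ realize $w(\pi/6)$, let $b$ realize $w(3\pi/4)$, and write $\Delta_a=\Delta(a)$, $\Delta_b=\Delta(b)$.

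\emph{Step 1: $\eta\ne0$ and $\Delta_a=p\pi+O(\eta)$ with $p$ odd.}
Moving $a$ to $\pi/2$ or to $\pi$ must increase $W$ strictly. By Lemma \ref{Lmove}, both
\[
\tfrac34\sin\Delta_a+O(\eta\sin\tfrac{\Delta_a}2)+o(d(\Delta_a))\quad\text{and}\quad
-\tfrac14\sin\Delta_a+O(\eta\sin\tfrac{\Delta_a}2)+o(d(\Delta_a))
\]
are positive. Hence $d(\Delta_a)>0$ and $\sin\Delta_a=O(\eta\sin\frac{\Delta_a}2)$. It follows that $\eta\sin\frac{\Delta_a}2\ne0$ and $\cos\frac{\Delta_a}2=O(\eta)$.

\emph{Step 2: $\Delta_b=p'\pi+O(\eta)$ for an integer $p'$.}
By Step 1, moving $a$ to $\pi$ changes $W$ by $O(\eta)$. So $W(a)<W(b)\le W(a)+O(\eta)$. Moving $b$ to $\pi/2$ and to $\pi$ changes $W$ by $\pm\frac12\sin\Delta_b\,(1+o(1))+O(\eta)$, and both resulting values exceed $W(a)$. Hence $\sin\Delta_b=O(\eta)$.

\emph{Step 3: $p'=p$.}
A chain realizing $w(0)$ is a global minimizer. Moving it to $\pi$ changes $W$ by $o(1)$. So $a$ and $b$ have action $\min W+o(1)$. By Steps 1 and 2, the same holds after moving them anywhere.

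Suppose $p'\ne p$. Let $c$ be obtained by moving to $\pi/2$ whichever of $a,b$ has the smaller $\Delta$. Move the other one to a chain $c'$ with $c_0'=c_0-\frac\pi2+o(1)$. Then $c_n'\ge c_n+\frac\pi2-o(1)$, so the admissible chain $c\wedge c'$ has ends $c_0'$ and $c_n$. Consequently
\[
\psi(c\wedge c')=\tfrac\pi4+o(1),\qquad |\sin\Delta(c\wedge c')|=1-o(1).
\]
By \eqref{lattice}, $W(c\wedge c')\le\min W+o(1)$. But moving $c\wedge c'$ to one of $0$, $\pi/2$ lowers its action by $\frac12-o(1)$, which is impossible.

\emph{Step 4.} Put $B=-\frac74\eta\sin\frac{p\pi}2\ne0$. For $\Delta=\Delta_a$ and for $\Delta=\Delta_b$ we now have $d(\Delta)=O(B)$ and
\[
\Phi_\Delta(\pi-\psi)-\Phi_\Delta(\psi)=B\big(\cos\psi-\tfrac59\cos3\psi+o(1)\big).
\]
Move $a$ to $5\pi/6$ and $b$ to $\pi/4$. This gives $\psi_1=\frac{5\pi}6+o(1)$ and $\psi_2=\frac\pi4+o(1)$ such that
\[
w(\psi_1)-w(\tfrac\pi6)\le\big(\tfrac{\sqrt3}2+o(1)\big)B,\qquad
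w(\tfrac{3\pi}4)-w(\psi_2)\ge\big(\tfrac{7\sqrt2}9+o(1)\big)B .
\]
The first inequality forces $B>0$. Since $\frac{7\sqrt2}9>1>\frac{\sqrt3}2$, the function $w$ grows more on $[\psi_2,\frac{3\pi}4]$ than on the larger interval $[\frac\pi6,\psi_1]$. This contradicts monotonicity.
\end{proof}

\begin{lemma}\label{Lup}
Write $(\theta_k,I_k)=T^k(\theta_0,0)$. At a value of $\theta_0$ that gives a local minimizer of $W$, the derivatives $\xi_k=d\theta_k/d\theta_0$ are positive for $0\le k\le n$. If this zero of $M_n$ is isolated, $M_n$ changes sign there from negative to positive.
\end{lemma}

\begin{proof}
The Hessian $\mathsf H$ of $W$ is positive semidefinite and tridiagonal, with $\mathsf H_{k,k-1}<0$. Differentiating $\partial_jW=0$ gives $(\mathsf H\xi)_j=0$ for $j<n$. Suppose $k$ is the first index with $\xi_k\le0$, and let $\tilde\xi=(\xi_0,\dots,\xi_{k-1},0,\dots,0)$. Then $\tilde\xi\cdot\mathsf H\tilde\xi=-\mathsf H_{k,k-1}\xi_{k-1}\xi_k\le0$, so $\mathsf H\tilde\xi=0$. This contradicts $(\mathsf H\tilde\xi)_k=\mathsf H_{k,k-1}\xi_{k-1}<0$.

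The last statement follows from $\frac{d}{d\theta_0}W(\theta_0,\dots,\theta_n)=I_n\xi_n/\Lambda$, since $I_n$ and $G_n$ have the same sign.
\end{proof}

\subsection*{The four orbits}

We describe an arbitrary segment $(\theta_k,I_k)_{0\le k\le n}$ of $T$ by its middle data
\[
(X,Y)=(\theta_j,I_j)\ \text{ if }n=2j,\qquad
(X,Y)=\big(\tfrac12(\theta_j+\theta_{j+1}),\,\theta_{j+1}-\theta_j\big)\ \text{ if }n=2j+1 .
\]
By Lemma \ref{Lh}(a), $(\theta_0,I_0)\mapsto(X,Y)$ is an orientation-preserving diffeomorphism of $\T\times\R$. The mirror segment $(-\theta_{n-k},I_{n-k})$ has middle data $(-X,Y)$. So, if we write $I_0=\mathcal I(X,Y)$, then
\begin{equation}\label{mid}
I_n=\mathcal I(-X,Y).
\end{equation}
On $\Gamma$ the map $\theta_0\mapsto X$ has degree one, so it takes the values $0$ and $\pi$. By \eqref{mid} these give two symmetric $n$-EC orbits, with $\psi=X=0$ and $\psi=X=\pi$.

It remains to find one non-symmetric orbit, since its mirror image is then the fourth. Suppose there is none. Then the closed plane curve
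\[
\mathcal C:\ \theta_0\in\Gamma\longmapsto(\cos X,Y)\in[-1,1]\times\R
\]
is simple. Indeed, a double point would give two distinct points $(X,Y)$ and $(-X,Y)$ where $\mathcal I$ vanishes, hence a non-symmetric $n$-EC orbit.

By Proposition \ref{Pmin} there are local minimizers with $X=X_0$ for both $X_0=0$ and $X_0=\pi$. At each of them $dX/d\theta_0>0$, by Lemma \ref{Lup}. So the image of $\Gamma$ is locally a graph $Y=\gamma(X)$, and $\partial_Y\mathcal I>0$ there. Nearby zeros of $M_n$ would be non-symmetric, so the zero is isolated. By Lemma \ref{Lup} and \eqref{mid}, $\mathcal I(X_0-t,\gamma(X_0+t))>0$ for small $t>0$. This means that
\[
\gamma(X_0+t)>\gamma(X_0-t).
\]
Thus $\mathcal C$ reaches each side of the strip $[-1,1]\times\R$ along a lower arc and leaves it along an upper arc. In both places the thin region between the arcs is the interior side of $\mathcal C$, because the other side meets the complement of the strip. At the right side of the strip this shows that $\mathcal C$ runs counterclockwise, and at the left side that it runs clockwise. This contradiction proves Theorem \ref{T1}. \qed

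\section{Analysis of bifurcations. Proof of Theorem \ref{T2}}\label{S6}

In this section and the next, $\Delta=n\omega=2\pi nK^{-3/2}$. For the orbit of $(\varphi_0,0)$ we put $\psi=\frac12(\varphi_0+\varphi_n)$. On $n$-EC orbits this agrees with the previous meaning of $\psi$. With $t=\cos\frac\Delta2$, formula \eqref{m} reads $m_\Delta(\psi)=\sin\psi\,Q(\cos\psi)$, where
\[
Q(c)=\sin\tfrac\Delta2\,\Big[4tc+\tfrac76\eta(5c^2-2)-\tfrac{35}6\eta t^2(4c^2-1)\Big].
\]

\begin{lemma}\label{Las}
There is a constant $c_0>0$ such that, if $K\ge K_0$ and $\epsilon\Delta\le c_0$, then $\varphi_0\mapsto\psi=\varphi_0+\frac\Delta2+O(\epsilon^2\Delta)$ is a diffeomorphism of $\T$, and
\[
M_n=\Lambda\sin\psi\,\big[Q(\cos\psi)+\mathcal E(\psi)\big],\qquad \|\mathcal E\|_{C^2}=O(\epsilon\Delta).
\]
\end{lemma}

\begin{proof}
Let $\varphi_0$ lie in a fixed thin complex strip. Since $R$ is even in $G$ and $\eta^2\le\epsilon$, Lemma \ref{LP} gives
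\[
\varphi_{j+1}=\varphi_j+\omega+O(\epsilon^3+\epsilon^2|G_j|),\qquad
G_{j+1}=G_j+\Lambda\omega\big[F_*(\varphi_j)+O(\epsilon+|G_j|)\big].
\]
Suppose $|G_j|\le B\epsilon$ for $j<k$, where $k\le n$ and $B\ge1$. Then $\varphi_j=\varphi_0+j\omega+O(B\epsilon^2\Delta)$ for $j\le k$. Comparing the sum with an integral,
\[
G_k=\Lambda\Big[\int_{\varphi_0}^{\varphi_0+k\omega}F_*+O(B\epsilon\Delta)\Big].
\]
The integral is bounded because $F_*$ has zero mean. Choosing $B$ large and then $c_0$ small gives $|G_k|\le B\epsilon$, so by induction the estimates hold up to $k=n$.

Cauchy's inequalities give the statement on $\psi$. On a smaller strip, $M_n/\Lambda-m_\Delta(\psi)$ is an analytic function of $\psi$ of size $O(\epsilon\Delta)$. It vanishes at $\psi=0$ and $\psi=\pi$, because of the two symmetric orbits. Dividing by $\sin\psi$ gives the result.
\end{proof}

Let $\delta_p=\frac74\eta$ for $p$ odd, and $\delta_p=0$ for $p$ even.

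\begin{proposition}\label{Pcount}
There is a constant $A_0$ such that, for $K\ge K_0$:
\begin{itemize}
\item[(i)] If $|\Delta-p\pi|\ge\delta_p+A_0\epsilon\Delta$ for all $p\ge1$, then $M_n$ has exactly four zeros. They are simple, and at the zero $\psi=0$ the derivative has the sign of $\sin\Delta$.
\item[(ii)] If $|\Delta-p\pi|\le\delta_p-A_0\epsilon\Delta$ for some $p\ge1$, then $M_n$ has exactly six zeros.
\end{itemize}
\end{proposition}

\begin{proof}
Take $K_0$ so large that $A_0\epsilon\le1$. Either hypothesis implies $A_0\epsilon\Delta\le\pi$, so Lemma \ref{Las} applies if $A_0$ is large. We count the zeros of $Q+\mathcal E$. Fix a large constant $B$, before choosing $A_0$.

Suppose first that $|t|\ge B\eta$. Only (i) can then hold, and it gives $|\sin\Delta|\ge\frac2\pi A_0\epsilon\Delta$. Therefore, in $C^2$,
\[
Q+\mathcal E=\sin\Delta\,\big[2\cos\psi+O(1/B+1/A_0)\big].
\]
This has exactly two zeros, which are simple and close to $\pm\pi/2$, and (i) follows.

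Suppose now that $|t|<B\eta$. Then $\Delta=p\pi+O(\eta)$ with $p$ odd, and $2|t|=|\Delta-p\pi|+O(\eta^3)$. Put $v=|\Delta-p\pi|/\delta_p\in[0,2B]$. We have $v>1$ in case (i) and $v<1$ in case (ii). In both cases $|v-1|\ge A_0\epsilon\Delta/\delta_p$. Hence, in $C^2$,
\begin{equation}\label{pitch}
\frac{Q+\mathcal E}{\frac76\eta\sin\frac\Delta2}=5\cos^2\psi\pm3v\cos\psi-2+O\big(|v-1|/A_0\big),
\end{equation}
where $\pm$ is the sign of $t$. The value at $\psi=0$ gives the statement on the derivative. To count zeros we may take the sign $+$, after replacing $\psi$ by $\psi+\pi$ if necessary.

The polynomial $5c^2+3vc-2$ takes the values $3(1-v)$, $-2$, $3(1+v)$ at $c=-1,0,1$. Its root in $(0,1)$ gives two simple zeros of \eqref{pitch}. Its other root lies in $(-1,0)$ if $v<1$, and below $-1$ if $v>1$. By compactness, this settles the count when $v$ is outside a small fixed neighbourhood of $1$.

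For $v$ near $1$, any further zero lies in a small fixed interval around $\psi=\pi$. There the main term of \eqref{pitch} has second derivative close to $-7$, has maximum $3(1-v)$ at $\pi$, and is negative at the ends. So \eqref{pitch} has no zero in that interval if $v>1$. If $v<1$ it has exactly two, one on each side of $\pi$.
\end{proof}

\begin{lemma}\label{Lbif}
Fix $\mu$ and $n$. If $N_n=4$ for all $K$ in an interval contained in $[K_0,\infty)$, then $M_n$ crosses zero at $\psi=0$ in the same direction throughout the interval.
\end{lemma}

\begin{proof}
By Proposition \ref{Pmin} and the mirror symmetry, $W$ has two different local minimizers. By Lemma \ref{Lup}, $M_n$ has two upward crossings, and hence two downward ones. So all four zeros are sign changes. They therefore form four continuous branches in $K$, each with a constant direction of crossing. By the proof of Theorem \ref{T1}, for each $K$ exactly one branch has $\psi=0$ modulo $2\pi$. This condition is closed, so by connectedness it is always the same branch.
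\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Here constants may depend on $\ell$. Let $K\ge\frac12\ell n^{2/3}$ with $n$ large, so that $\Delta$ is bounded. Note that $\Delta=p\pi(K_{n,p}/K)^{3/2}$. Suppose that $|\Delta-p\pi|\le\delta_p+A_0\epsilon\Delta$ or that $|K-K_{n,p}|\le1$. In either case $p=O(1)$, $K$ is of order $n^{2/3}$, $K-K_{n,p}=O(1)$, and
\[
\Delta-p\pi=\frac{3\pi p}{2K}\big(K_{n,p}-K+O(n^{-2/3})\big),\qquad
\delta_p=\frac{3\pi p}{2K}\,b_p,\qquad \epsilon\Delta=\frac1K\,O(n^{-1/3}).
\]
So there is a constant $A_1$ for which the hypotheses of (a) and (b) imply (i) and (ii), respectively.

We prove (c) with $A\ge2A_1$. If $b_p\ge A_1n^{-1/3}$, take $K=K_{n,p}$ and use (ii). Otherwise (i) holds at both points $K_{n,p}\pm2A_1n^{-1/3}$, with opposite signs of $\sin\Delta$. By Lemma \ref{Lbif} and Theorem \ref{T1}, $N_n>4$ somewhere between them.

Finally take $\ell=1$. For $n\ge A$, (a) gives $\hat K\le K_{n,1}+b_1+An^{-1/3}$. The bound $\hat K\ge K_{n,1}+b_1-2An^{-1/3}$ follows from (b) if $b_1\ge An^{-1/3}$, and from (c) otherwise. For $n<A$, (i) bounds $\hat K$ uniformly in $\mu$. This proves \eqref{Khat}.
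\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S7}

\subsection*{Proof of (a)}

The hypothesis gives $K\ge A$. It also gives
\begin{equation}\label{gap}
\pi-\Delta\ge\pi\,\frac{K-K_{n,1}}K\ge\min\big(\tfrac\pi2,\,AK^{-1/2}\big),
\end{equation}
as one sees by treating separately $K\ge2K_{n,1}$ and $K<2K_{n,1}$. For $A$ large, Proposition \ref{Pcount}(i) gives $N_n=4$. Suppose that one of the four orbits has $G_k=0$ with $0<k<n$.

If $\Delta\le\frac1{10}$, then either $|\sin2\theta|\ge\frac12$ on the whole interval $[\theta_0,\theta_n]$, or $|\cos2\theta|\ge\frac12$ on it. By Lemma \ref{Ltw},
\[
I_{j+1}-I_j=\Lambda\omega(\sin2\theta_j+o(1)),\qquad I_{j+2}-2I_{j+1}+I_j=\Lambda\omega^2(2\cos2\theta_j+o(1)).
\]
So $I_0,\dots,I_n$ is strictly monotone, strictly convex or strictly concave. It cannot vanish three times.

If $\Delta>\frac1{10}$, split the orbit into a $k$-EC and an $(n-k)$-EC orbit, with parameters $(\Delta_1,\psi_1)$ and $(\Delta_2,\psi_2)$. Lemma \ref{Las} gives $\sin\Delta_i\sin2\psi_i=O(\Delta_i/K)$. Since $0<\Delta_i<\Delta<\pi$, we have $\sin\Delta_i/\Delta_i\ge\sin\Delta/\pi$, and so $\sin2\psi_i=O(1/(K\sin\Delta))$. On the other hand $2\psi_2-2\psi_1=\varphi_n-\varphi_0=\Delta+O(\epsilon^2)$. Hence
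\[
\sin\Delta\le|\sin2\psi_1|+|\sin2\psi_2|+O(\epsilon^2),
\]
and $\sin^2\Delta=O(1/K)$. For $A$ large this contradicts $\Delta>\frac1{10}$ and \eqref{gap}.

\subsection*{Proof of (b)}

Fix $\kappa\in(0,\frac13]$ with $(2(1-\kappa))^{2/3}>L$; constants may now depend on $\kappa$. Put $k=\lfloor\kappa n\rfloor$ and $j=n-2k$. Let $K$ run over the interval on which
\[
|(j+k)\omega-\pi|\le n^{-1/3}.
\]
There $K=(2(1-\kappa)n)^{2/3}(1+o(1))>Ln^{2/3}$. With $\kappa'=\kappa/(1-\kappa)\in(0,\frac12]$, the numbers $k\omega$, $j\omega$, $n\omega$ tend to $\kappa'\pi$, $(1-\kappa')\pi$, $(1+\kappa')\pi$. By Proposition \ref{Pcount}(i), $N_k=N_j=N_n=4$, and the zeros are simple, hence continuous in $K$.

Let $\mathcal A$ be the symmetric $j$-EC orbit with $\psi=0$. Let $\mathcal B$ be the $k$-EC orbit with $\psi=\frac\pi2+O(1/K)$ given by Lemma \ref{Las}. By the same lemma, the final angle of $\mathcal A$ minus the initial angle of $\mathcal B$ is
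\[
\tfrac12\big((j+k)\omega-\pi\big)+O(n^{-2/3}).
\]
This changes sign on the interval. So, for some $K$, the orbit $\mathcal B$ is the continuation of $\mathcal A$. By symmetry, $\mathcal A$ is then the continuation of the mirror image $\bar{\mathcal B}$. The concatenation $\bar{\mathcal B}\mathcal A\mathcal B$ is one of the four $n$-EC orbits, and it is not strict.

\subsection*{Proof of (c)}

Increase $K_0$ so that all the previous results hold for $K>K_0-1$. Fix $X_0\in\{0,\pi\}$, and regard the middle angle $X$ of the orbit of $(\theta_0,0)$ as a real analytic function of $(\theta_0,K)\in\R\times(K_0-1,\infty)$. The points of $\mathcal Z=\{X=X_0\}$ are the symmetric $n$-EC orbits with $\psi=X_0$. Since $X-\theta_0$ is periodic in $\theta_0$, the projection of $\mathcal Z$ to the $K$ axis is proper and has finite fibres. The strict orbits are those where the analytic function $\mathcal M=M_1\cdots M_{n-1}$ is not zero. Let $\nu(K)$ be their number.

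By Puiseux's theorem, a neighbourhood in $\mathcal Z$ of any of its points consists of that point and finitely many arcs through it, each with an injective analytic parametrization. On each arc $\mathcal M$ either vanishes identically or has isolated zeros. So the half-arcs on which $\mathcal M\not\equiv0$ come in pairs. On each short half-arc $K$ is strictly monotone.

It follows that, for every $K_1$, the function $\nu$ is constant just to the left of $K_1$ and just to the right of it, and the two values have an even sum. The parity of $\nu$ is therefore constant outside a locally finite set. By (a), $\nu=1$ for all large $K$. Hence $\nu$ is odd for all but finitely many $K\ge K_0$. \qed

\section{Results for the Hill problem}\label{S8}

Hill's problem is the case $\mu=1$, so the three theorems apply to it. All the $b_p$ vanish, and Theorem \ref{T2} places the bifurcations at
\[
K=(2n/p)^{2/3}+O(n^{-1/3})
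\]
for each fixed $p$. These are the curves found numerically in \cite{SORS}. The additional symmetry also sharpens Theorem \ref{T3}.

\begin{cor}
In Hill's problem:
\begin{itemize}
\item[(a)] For all $K\ge K_0$ and $n\ge1$ there are two $n$-EC orbits symmetric with respect to the $x$ axis and two symmetric with respect to the $y$ axis. For each $n$, all four can be chosen strict except for finitely many values of $K$.
\item[(b)] For every large $k$ there is a level $K=(4k)^{2/3}(1+o(1))$ with no strict $3k$-EC orbit at all.
\end{itemize}
\end{cor}

\begin{proof}
(a) Now $\mathcal I(X+\pi,Y)=\mathcal I(X,Y)$. By \eqref{mid}, the points of $\Gamma$ with $X=\pm\pi/2$ give $n$-EC orbits. They are invariant under $\varphi\mapsto\pi-\varphi$ with time reversed, which is the reflection in the $y$ axis. The proof of Theorem \ref{T3}(c) applies unchanged with $X_0=\pm\pi/2$.

(b) In the proof of Theorem \ref{T3}(b) take $n=3k$ and $\kappa=\frac13$, so that $j=k$. The four $k$-EC orbits are $\mathcal A$, $\mathcal B$, $\mathcal A+\pi$ and $\mathcal B+\pi=\bar{\mathcal B}$. At the value of $K$ found there, $\bar{\mathcal B},\mathcal A,\mathcal B$ are consecutive. Translating by $\pi$, so are $\mathcal B,\mathcal A+\pi,\bar{\mathcal B}$. The four orbits thus form a single periodic orbit. Any three consecutive ones form a $3k$-EC orbit that is not strict. Since $N_{3k}=4$, there are no others.
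\end{proof}

\appendix
\section{Proof of the auxiliary lemmas}

\subsection{Proof of Lemma \ref{LP}}

Regard $\epsilon$, $\lambda=\mu\epsilon^2$ and $\eta$ in \eqref{J} as independent small parameters. Then $J$ and $\cP$ are analytic in all of them.

For $\lambda=0$ the motion is Keplerian with energy $-\frac12+\epsilon G$, seen from a frame that rotates with speed $\epsilon$. Its period is $2\pi(1-2\epsilon G)^{-3/2}$. Hence $\cP|_{\lambda=0}(\varphi,G)=(\varphi+\omega(1-2\epsilon G)^{-3/2},G)$.

The quotient $(\cP-\cP|_{\lambda=0})/\lambda$ is analytic. At $\epsilon=\lambda=0$ we have $J\equiv1$ and $\partial_\lambda J=|q|V(q)$, so the quotient equals $2\pi(R_G,-R_\varphi)$ there, with
\[
R=\big\langle|q|V(q)\big\rangle\big|_{J=1}
\]
and $\langle\cdot\rangle$ the mean in $u$. This proves the formulas for $\varphi'$ and $G'$.

The substitution $(u,G)\mapsto(-u,-G)$ leaves \eqref{q} unchanged, so $R$ is even in $G$. At $\eta=0$ we have $V=\frac14|q|^2+\frac34\operatorname{Re}q^2$. From \eqref{q}, with $E^2=1-G^2$,
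\[
\langle|q|^3\rangle=1+\tfrac32E^2,\qquad \langle|q|q^2\rangle=\tfrac52E^2e^{-2i\varphi}.
\]
This gives the first formula for $R$. At $G=0$ we have $q=(1-\cos u)e^{-i\varphi}$, $\langle|q|^3\rangle=\frac52$ and $\langle|q|^4\rangle=\frac{35}8$. Therefore
\[
R(\varphi,0)=\tfrac52\big(\tfrac14+\tfrac34\cos2\varphi\big)-\tfrac{35}8\eta\big(\tfrac38\cos\varphi+\tfrac58\cos3\varphi\big)+O(\eta^2),
\]
which gives the second. \qed

\subsection{Proof of Lemma \ref{Ltw}}

The Hamiltonian $\frac14\Lambda G^2\sin2\varphi$ vanishes to second order on $\Gamma$, and is odd and $\pi$-periodic in $\varphi$. This proves the statements on $\Gamma$ and on the symmetries. Its time-one map is $\mathrm{id}+\Lambda\Psi$, with
\[
\Psi=\tfrac12\big(G\sin2\varphi,\,-G^2\cos2\varphi\big)+O(\epsilon).
\]
Since $\cP=\mathrm{id}+(\omega,0)+O(\epsilon^2)$, we obtain
\[
(\theta'-\theta,\,I'-I)=(\varphi'-\varphi,\,G'-G)+\Lambda\omega\big[(G\cos2\varphi,\,G^2\sin2\varphi)+O(\epsilon)\big].
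\]
By Lemma \ref{LP}, $\varphi'-\varphi=\omega+\tau G-\Lambda\omega G\cos2\varphi+O(\epsilon^2(\epsilon+|\eta|))$. The terms in $\cos2\varphi$ cancel, which gives $\theta'$. The second component gives
\[
f=-\tfrac4{15}R_\varphi(\theta,I;\eta)+I^2\sin2\theta+O(\epsilon).
\]
The two formulas for $R$ now give the two estimates for $f$. \qed

\subsection{Proof of Lemma \ref{Lh}}

(a) Put $\sigma=\frac12(\theta+\theta')$ and $s=(\theta'-\theta-\omega)/\tau$. By Lemma \ref{Ltw}, $s=I+O(\epsilon+|\eta|)$. So both $(\theta,s)$ and $(\sigma,s)$ are coordinates for $|s|\le\frac13$, with uniform analytic bounds. By exactness there is a function $g(\sigma,s)$, $2\pi$-periodic in $\sigma$, with
\[
dg=I'd\theta'-I\,d\theta=(I'-I)\,d\sigma+\tfrac\tau2(I+I')\,ds .
\]
By reversibility $g_\sigma$ is odd in $\sigma$, so $g$ is even in $\sigma$. Moreover $g=g(\sigma,0)+\frac\tau2s^2+\tau g_1$, where $g_1=o(1)$ in $C^2$ and the first two derivatives of $g(\sigma,0)$ are $O(\tau)$.

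Take a fixed cut-off function $\chi(s)$, equal to $1$ for $|s|\le\frac14$ and supported in $|s|<\frac13$. Define
\[
h=g(\sigma,0)+\tfrac\tau2s^2+\tau\chi(s)g_1(\sigma,s).
\]
Since $\partial_1\partial_2=\frac14\partial_\sigma^2-\tau^{-2}\partial_s^2$, we get $\partial_1\partial_2h=-\tau^{-1}(1+o(1))$, and (a) follows. The map $T$ equals $\cP$ for $|I|\le\frac15$. Everywhere on the cylinder it satisfies $s=I+o(1)$ and $I'-I=O(\tau)$. If $\eta=0$, it commutes with $\theta\mapsto\theta+\pi$.

(b) We use Moser's twist theorem \cite{Mo} in the following form. Fix an annulus $\T\times[I_-,I_+]$ and a complex neighbourhood of it. A real analytic exact symplectic map that is close enough on this neighbourhood to $(\theta,I)\mapsto(\theta+\vartheta+I,I)$ has an invariant graph inside the annulus. By compactness, the required closeness is uniform in $\vartheta\in\T$.

Put $\tilde I=I+\frac12\Lambda\cos2\theta$. By Lemma \ref{Ltw}, on a complex neighbourhood of $|I|\le\frac15$,
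\[
\theta'=\theta+\omega+\tau(\tilde I+o(1)),\qquad \tilde I'=\tilde I+\tau\,o(1).
\]
Let $N=\lfloor1/\tau\rfloor$. On a smaller fixed complex neighbourhood of $|\tilde I|\le\frac1{10}$, the first $N$ iterates change $\tilde I$ by $o(1)$, and $T^N=(\theta+N\omega+\tilde I,\tilde I)+o(1)$. Fix $\rho\in(0,\frac1{10})$. For $K$ large, independently of $\mu$, the map $T^N$ has an invariant graph in each of the annuli $\rho/4\le\pm\tilde I\le\rho/2$.

An orbit along which $I$ vanishes or changes sign contains a point with $I=O(\tau)$. The $T^N$-orbit of this point stays between the two graphs, and the intermediate iterates stay within $o(1)$ of that region. So $|I_k|\le\rho$ and $|s_k|\le\rho$ for all $k$. As this holds for every fixed $\rho$ once $K$ is large, we may let $\rho$ tend to zero slowly with $K$.

(c) Let $F(\theta,s;\eta)$ be the function $f$ in the coordinates $(\theta,s)$, so that $(\partial_1+\partial_2)h=\Lambda\omega F$ for $|s|\le\rho$. Translating both arguments of $h$ leaves $s$ unchanged. Hence
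\[
h(\theta+\Delta,\theta'+\Delta)-h(\theta,\theta')=\Lambda\omega\int_\theta^{\theta+\Delta}F(\cdot,s;\eta).
\]
By the periodicity of $h$, $F$ has zero mean in $\theta$ for every small real $\eta$. For $\eta=0$ it is $\pi$-periodic and equals $\sin2\theta+O(\epsilon)$. Also $\partial_\eta F=\partial_\eta f+o(1)$, because $\partial_If=O(\epsilon+|\eta|)$ and $\partial_\eta I=O(1)$ at fixed $(\theta,s)$. By Lemma \ref{Ltw}, for $|s|\le\rho$,
\[
F=F_*+E_0+\eta E_1,
\]
where $E_0$ is $\pi$-periodic, $E_1$ is $2\pi$-periodic, and both are $o(1)$ with zero mean. Over an interval of length $|\Delta|$, the integral of $E_0$ is therefore $o(\operatorname{dist}(\Delta,\pi\Z))$, and that of $E_1$ is $o(\operatorname{dist}(\Delta,2\pi\Z))$. The total error is $o(d(\Delta))$. \qed

\end{document}
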